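\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\qt}{{\mathbb{T}_\theta^d}}
\newcommand{\Sd}{{\mathbb{S}^{d-1}}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\ri}{{\mathrm{i}}}
\newcommand{\sym}{{\mathrm{sym}}}

\begin{document}

\title[Commutators on quantum tori]{An elementary proof of the endpoint
Schatten estimates for commutators on quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em 2020 Mathematics Subject Classification:}
Primary 47B10, 35P20. Secondary 46L51, 47B47, 58B34.}
\thanks{{\em Key words:} Quantum tori, commutators, weak Schatten classes,
band operators, method of moments}

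\begin{abstract}
Let $d\geq2$, $-\frac d2<\epsilon<1$, $\epsilon\neq0$, and
$p=\frac d{1-\epsilon}$. X.~Zhang proved that the commutator of the Riesz
potential $I_\theta^\epsilon$ with left multiplication by $x$ on a quantum
torus lies in $\Lc_{p,\infty}$ exactly when $x\in\dot W^1_p$, and found the
asymptotics of its singular values. We give a short self-contained proof,
which also covers the necessity of the Sobolev condition for
$1-d<\epsilon<1$. The upper bound comes from one explicit scalar identity
and Cwikel's estimate, whose proof is included. The asymptotics come from
the method of moments for band matrices. No theory of double operator
integrals, pseudodifferential calculus or Tauberian theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the operator
\[
 C_x=[I_\theta^\epsilon,M_x]\quad\text{on }L_2(\qt),
\]
where $\qt$ is a quantum torus of dimension $d\geq2$,
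$I_\theta^\epsilon=(-\Delta)^{\frac\epsilon2}$, and $M_x$ is left
multiplication by $x$. The deformation matrix $\theta$ is arbitrary.

On $\mathbb R^d$, the Schatten properties of such commutators above the
critical exponent $\frac d{1-\epsilon}$ go back to Janson and Peetre
\cite{JP1988}. The critical case was settled by Frank, Sukochev and Zanin
\cite{FSZ2024}. On quantum tori, the parallel questions for quantised
derivatives were answered in \cite{MSX2019,SXZ2023}, and those for $C_x$ by
Zhang \cite{Z2026}. There are now versions for operator-valued functions
\cite{MXZ2026} and for quantum Euclidean spaces \cite{PWZ2026}. Frank
\cite{F2026} has extended the Euclidean upper bound to general Fourier
multipliers. Our purpose is to show that Zhang's results can be read off
from the matrix of $C_x$ in the Fourier basis.

\subsection*{Main results}
For $1\leq p<\infty$, let $\dot W^1_p(\qt)$ be the space of distributions
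$x$, taken modulo constants, with $D_1x,\dots,D_dx\in L_p(\qt)$. We put
\[
 \|x\|_{\dot W^1_p}=\Big(\sum_{j=1}^d\|D_jx\|_p^p\Big)^{\frac1p},
 \qquad
 [x]_p=\Big(\int_{\Sd}\Big\|\sum_{j=1}^ds_jD_jx\Big\|_p^p\,ds\Big)^{\frac1p},
\]
with $ds$ the unnormalised surface measure. Thus $[x]_p$ is the norm of
$\sum_jD_jx\otimes s_j$ in $L_p(L_\infty(\qt)\bar\otimes L_\infty(\Sd))$.
The following are Theorems~1.1--1.3 of \cite{Z2026}. In all three,
$p=\frac d{1-\epsilon}$, and the constants are independent of $\theta$.

\begin{thm}\label{mta}
Suppose that $-\frac d2<\epsilon<1$. For every $x\in\dot W^1_p(\qt)$, the
commutator $C_x$ belongs to $\Lc_{p,\infty}$ and
$\|C_x\|_{p,\infty}\leq c_{d,\epsilon}\|x\|_{\dot W^1_p}$.
\end{thm}

\begin{thm}\label{mtb}
Suppose that $-\frac d2<\epsilon<1$. For every $x\in\dot W^1_p(\qt)$,
\[
 \lim_{t\to\infty}t^{\frac1p}\mu(t,C_x)=|\epsilon|\,d^{-\frac1p}\,[x]_p .
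\]
The norms $[\,\cdot\,]_p$ and $\|\cdot\|_{\dot W^1_p}$ are equivalent.
\end{thm}

\begin{thm}\label{mtc}
Suppose that $1-d<\epsilon<1$ and $\epsilon\neq0$. Let $x\in L_1(\qt)$, or
more generally let $x$ be a distribution. If $C_x\in\Lc_{p,\infty}$, then
$x\in\dot W^1_p(\qt)$ and
$\|x\|_{\dot W^1_p}\leq c'_{d,\epsilon}\|C_x\|_{p,\infty}$.
\end{thm}

\subsection*{Discussion on the method}

\begin{enumerate}[(i)]
\item The upper bound in \cite{Z2026} passes to a Dirac operator and to
double operator integrals. It needs the operator Lipschitz estimate for the
absolute value \cite{PS2011} and an additional decomposition when
$\epsilon<-1$. The more general Euclidean argument of \cite{F2026} needs a
H\"ormander--Mikhlin theorem for Schur multipliers. We divide
$|m|^\epsilon-|n|^\epsilon$ by the polynomial $|m|^2-|n|^2$, which creates
no singularity. The resulting identity (Lemma~\ref{lem:identity}) treats
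the whole range of $\epsilon$ at once. It expresses $C_x$, up to rank two,
as an absolutely convergent average of Cwikel-type operators.

\item The asymptotics in \cite{Z2026} are deduced from the $C^*$-algebraic
principal symbol \cite{MSZ2019}, the Weyl law of order $-1$ from
\cite{SXZ2023}, a theorem on powers of products from \cite{FSZ2024}, and a
resolvent expansion of the commutator. We use none of these. For a
polynomial $x$, the matrix of $C_x$ has finitely many nonzero diagonals.
Its spectral measures at the basis vectors converge, after rescaling,
because their moments do, and dominated convergence then counts the
singular values (Theorem~\ref{thm:weyl}).

\item Several ingredients are borrowed. Fourier expansion in the logarithm
of a ratio is a standard device; see \cite[Lemma~9]{PS2009}. It is used in
\cite{FSZ2024,Z2026,F2026}, and a symmetric two-term weight like the one in
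Lemma~\ref{lem:identity} appears in \cite{F2026}. Lemma~\ref{lem:cwikel} is
a special case of \cite[Theorem~3.1]{MSX2019}, and we prove it by Cwikel's
splitting \cite{Cwikel1977}. Lemma~\ref{lem:sandwich} is essentially
\cite[Lemma~4.1]{Z2026}. Computing moments of band matrices with slowly
varying diagonals goes back to Kac, Murdock and Szeg\H{o} \cite{KMS1953};
see \cite{BLM2018} for a survey and \cite{HM2024} for a Szeg\H{o} theorem
for spectral triples. The approximation arguments of
Section~\ref{sec:proofs} follow \cite{Z2026}.
\end{enumerate}

We quote only textbook facts about noncommutative $L_p$-spaces and singular
values, together with the moment convergence theorem of probability theory.

\subsection*{Pseudodifferential operators and spectral asymptotics}
Zhang also proved Weyl laws for pseudodifferential operators of negative
order, confirming \cite[Conjecture~7.1]{MP2023}. Lee and Ponge
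\cite{LP2026} have given a second proof of the conjecture, through complex
powers and the Wiener--Ikehara theorem. These laws are not needed for
Theorems~\ref{mta}--\ref{mtc}, but they follow quickly from
Theorem~\ref{thm:weyl}; see Corollary~\ref{cor:pdo}.

\subsection*{Organisation}
Section~\ref{sec:pre} fixes the notation and records two standard lemmas.
Theorem~\ref{mta} is proved in Section~\ref{sec:upper}, and the Weyl law for
band operators in Section~\ref{sec:weyl}. These two sections are independent
of each other. Theorems~\ref{mtb} and~\ref{mtc} are derived in
Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

The implicit constant in $\lesssim$ depends only on $d$ and on the exponents
involved.

\subsection{Quantum tori}
A reference for this subsection is \cite{XXY2018}. The von Neumann algebra
$L_\infty(\qt)$ is generated by unitaries $U^n$, $n\in\mathbb Z^d$, with
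$U^0=1$ and
\[
 U^kU^n=\sigma(k,n)U^{k+n},\qquad|\sigma(k,n)|=1 .
\]
The phases $\sigma(k,n)$ are determined by $\theta$, and their values will
not matter. The formula $\tau(U^n)=\delta_{n,0}$ defines a faithful normal
tracial state, and the $U^n$ form an orthonormal basis of $L_2(\qt)$ for
$\langle\eta,\zeta\rangle=\tau(\eta^*\zeta)$. A \emph{polynomial} is a
finite linear combination of the $U^n$. Polynomials are dense in the
$C^*$-algebra $C(\qt)$, in the smooth algebra $\mathcal S(\qt)$, and in
$L_p(\qt)$ for $1\leq p<\infty$. The space $L_p(\qt)$ is reflexive for
$1<p<\infty$. A distribution $x\in\mathcal S'(\qt)$ is determined by its
Fourier coefficients $\widehat x(k)$, and
$\widehat{D_jx}(k)=k_j\widehat x(k)$.

For a function $b$ on $\mathbb Z^d$ we set $b(\nabla)U^n=b(n)U^n$. Then
\begin{equation}\label{eq:shift}
 b(\nabla)M_{U^k}=M_{U^k}\,b(\nabla+k).
\end{equation}
We write $W=w(\nabla)$, where $w(n)=\max\{1,|n|\}$.

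The maps $T_tU^n=e^{\ri t\cdot n}U^n$, $t\in\mathbb T^d$, are
trace-preserving automorphisms, hence isometries of every $L_p(\qt)$. Let
$F_L\geq0$ be the Fej\'er kernel of order $L$ on $\mathbb T^d$. The Fej\'er
means of a distribution $x$ are the polynomials
\[
 x_L=\sum_k\widehat{F_L}(k)\,\widehat x(k)\,U^k .
\]
For $y\in L_p(\qt)$ we have $y_L=\int F_L(t)T_ty\,dt$. So
$\|y_L\|_p\leq\|y\|_p$, and $y_L\to y$ by the density of polynomials. Taking
$y=D_jx$ gives
\begin{equation}\label{eq:fejer}
 \|x_L-x\|_{\dot W^1_p}\longrightarrow0,
 \qquad x\in\dot W^1_p(\qt),\quad1\leq p<\infty .
\end{equation}

\subsection{Operators and ideals}
See \cite{BS1987,Simon1979} for the following facts. Let
$\mu(0,A)\geq\mu(1,A)\geq\cdots$ be the singular values of a compact
operator $A$, and put $\mu(t,A)=\mu(\lfloor t\rfloor,A)$. Let $N(\lambda;A)$
be the number of singular values greater than $\lambda>0$. If $A=A^*$, let
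$N_+(\lambda;A)$ be the number of eigenvalues greater than $\lambda$. Both
counting functions satisfy Ky Fan's inequality
\begin{equation}\label{eq:fan}
 N(\lambda+\lambda';A+B)\leq N(\lambda;A)+N(\lambda';B).
\end{equation}
For $0<p<\infty$, the ideal $\Lc_{p,\infty}$ is complete for the quasi-norm
\[
 \|A\|_{p,\infty}=\sup_{j\geq0}\,(j+1)^{\frac1p}\mu(j,A)
 =\sup_{\lambda>0}\,\lambda N(\lambda;A)^{\frac1p}.
\]
We have $\|AB\|_{p,\infty}\lesssim\|A\|_{q,\infty}\|B\|_{r,\infty}$ when
$\frac1p=\frac1q+\frac1r$. Also, $t^{\frac1p}\mu(t,A)\to c$ as $t\to\infty$
if and only if $\lambda^pN(\lambda;A)\to c^p$ as $\lambda\downarrow0$.

\begin{lem}\label{lem:average}
Let $p>1$. Suppose that a compact operator $A$ is a weak integral
$\int g(t)A_t\,dt$, where $g$ is integrable and $\|A_t\|_{p,\infty}\leq K$
for all $t$. Then $\|A\|_{p,\infty}\leq\frac p{p-1}K\|g\|_1$.
\end{lem}

\begin{proof}
The sum $\sum_{j<l}\mu(j,A)$ is the supremum of
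$|\sum_{j<l}\langle\eta_j,A\zeta_j\rangle|$ over orthonormal systems
$(\eta_j)$ and $(\zeta_j)$, and the same holds for each $A_t$. Hence
\[
 l\,\mu(l-1,A)\leq\sum_{j<l}\mu(j,A)\leq K\|g\|_1\sum_{j=1}^lj^{-\frac1p}
 \leq\frac p{p-1}K\|g\|_1\,l^{1-\frac1p}.\qedhere
\]
\end{proof}

The second lemma is the perturbation principle of Birman and Solomyak
\cite{BS1987}.

\begin{lem}\label{lem:limit}
Let $p>0$ and $A_L\to A$ in $\Lc_{p,\infty}$. If
$\lim_{\lambda\downarrow0}\lambda^pN(\lambda;A_L)=c_L$ and $c_L\to c$, then
$\lim_{\lambda\downarrow0}\lambda^pN(\lambda;A)=c$. For selfadjoint
operators the same is true with $N_+$ in place of $N$.
\end{lem}

\begin{proof}
For $0<\delta<1$, put $e=\delta^{-p}\|A-A_L\|_{p,\infty}^p$. By
\eqref{eq:fan},
\[
 \lambda^pN((1+\delta)\lambda;A_L)-e\leq\lambda^pN(\lambda;A)
 \leq\lambda^pN((1-\delta)\lambda;A_L)+e,
\]
and likewise for $N_+$. Let $\lambda\downarrow0$, then $L\to\infty$, then
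$\delta\downarrow0$.
\end{proof}

\subsection{The commutator}
Since $I_\theta^0=1$, Theorems~\ref{mta} and~\ref{mtb} are trivial for
$\epsilon=0$. From now on $\epsilon<1$ and $\epsilon\neq0$. Then
$I_\theta^\epsilon=a(\nabla)$, where $a(n)=|n|^\epsilon$ for $n\neq0$ and
$a(0)=0$. For a distribution $x$, the formula
$C_x\zeta=I_\theta^\epsilon(x\zeta)-xI_\theta^\epsilon\zeta$ defines a
continuous map $\mathcal S(\qt)\to\mathcal S'(\qt)$ with matrix
\begin{equation}\label{eq:matrix}
 \langle U^m,C_xU^n\rangle
 =\big(a(m)-a(n)\big)\,\sigma(m-n,n)\,\widehat x(m-n).
\end{equation}
We say that $C_x$ belongs to an ideal if it extends to an operator in that
ideal. By the density of polynomials, a bounded operator extends $C_x$ if
and only if it has the matrix \eqref{eq:matrix}.

If $x$ is a polynomial, then \eqref{eq:shift} gives the finite sum
\begin{equation}\label{eq:band}
 C_x=\sum_k\widehat x(k)\,M_{U^k}\big(a(\nabla+k)-a(\nabla)\big).
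\end{equation}
For fixed $k$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
 a(n+k)-a(n)=\epsilon|n|^{\epsilon-2}\,k\cdot n+O(|n|^{\epsilon-2}),
 \qquad|n|\to\infty .
\end{equation}
In particular, $C_x$ is compact for every polynomial $x$.

\section{Proof of Theorem \ref{mta}}\label{sec:upper}

We begin with the case of Cwikel's estimate that we need.

\begin{lem}\label{lem:cwikel}
Let $0<\beta<\frac d2$ and $q=\frac d\beta$. Then
$\|M_zW^{-\beta}\|_{q,\infty}\lesssim\|z\|_q$ for all $z\in L_\infty(\qt)$.
\end{lem}

\begin{proof}
By polar decomposition we may assume that $z\geq0$. For $k\geq0$, let $E_k$
be the projection onto the span of those $U^n$ with $2^k\leq w(n)<2^{k+1}$.
Its rank is $\lesssim2^{kd}$. The operator $W^{-\beta}$ equals
$\sum_k2^{-k\beta}E_k$ times a contraction, so it suffices to estimate
$A=\sum_k2^{-k\beta}M_zE_k$.

Fix $\lambda>0$. Using the spectral projections of $z$, put
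\[
 z_k'=2^{-k\beta}z\,\mathbf1_{\{z\leq2^{k\beta}\lambda\}},\qquad
 z_k''=2^{-k\beta}z\,\mathbf1_{\{z>2^{k\beta}\lambda\}} .
\]
Then $A=A'+A''$, where $A'=\sum_kM_{z_k'}E_k$ and $A''=\sum_kM_{z_k''}E_k$.
Both series converge in norm. Summing geometric series in the functional
calculus of $z$, and using $d-2\beta=\beta(q-2)>0$, we find
\[
 \sum_k(z_k')^2\leq K^2\lambda^2,\qquad
 \sum_k2^{kd}(z_k'')^2\lesssim\lambda^{2-q}z^q,
\]
where $K^2=(1-4^{-\beta})^{-1}$. The $E_k$ are mutually orthogonal, and
$\|yU^n\|_2=\|y\|_2$ for all $y$ and $n$. Therefore
\begin{gather*}
 A'A'^*=\sum_kM_{z_k'}E_kM_{z_k'}\leq\sum_kM_{z_k'}^2\leq K^2\lambda^2,\\
 \|A''\|_{\Lc_2}^2=\sum_k\operatorname{rank}(E_k)\,\tau\big((z_k'')^2\big)
 \lesssim\lambda^{2-q}\|z\|_q^q .
\end{gather*}
By \eqref{eq:fan},
$N(2K\lambda;A)\leq N(K\lambda;A'')\leq(K\lambda)^{-2}\|A''\|_{\Lc_2}^2
\lesssim\lambda^{-q}\|z\|_q^q$.
\end{proof}

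\begin{lem}\label{lem:sandwich}
Let $0<\alpha,\beta<\frac d2$ and $p=\frac d{\alpha+\beta}$. Then
$\|W^{-\alpha}M_yW^{-\beta}\|_{p,\infty}\lesssim\|y\|_p$ for all
$y\in L_\infty(\qt)$.
\end{lem}

\begin{proof}
Let $y=v|y|$ be the polar decomposition. Put
$z_1=|y|^{\frac\alpha{\alpha+\beta}}v^*$ and
$z_2=|y|^{\frac\beta{\alpha+\beta}}$. Then
$W^{-\alpha}M_yW^{-\beta}=(M_{z_1}W^{-\alpha})^*M_{z_2}W^{-\beta}$ and
$\|z_1\|_{\frac d\alpha}\|z_2\|_{\frac d\beta}\leq\|y\|_p$. Apply
Lemma~\ref{lem:cwikel} to both factors and use H\"older's inequality.
\end{proof}

Now let $-\frac d2<\epsilon<1$. This is exactly the condition under which we
can choose $\beta$ with
\[
 \max\{0,-\epsilon\}<\beta<\min\{\tfrac d2,1-\epsilon\}.
\]
Fix such a $\beta$, and put $\alpha=1-\epsilon-\beta$ and
$\gamma=\beta-\alpha$. Then
\begin{equation}\label{eq:parameters}
 0<\alpha<1\leq\tfrac d2,\qquad
 p=\tfrac d{\alpha+\beta}>1,\qquad
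 1+\gamma=2\beta+\epsilon>|\epsilon| .
\end{equation}

\begin{lem}\label{lem:identity}
The function
\[
 h(u)=\frac{e^{u/2}\sinh(\epsilon u/2)}{2\sinh(u)\cosh(\gamma u/2)}
\]
belongs to the Schwartz class on $\mathbb R$. For
$m,n\in\mathbb R^d\setminus\{0\}$ and $u=\log\frac{|m|}{|n|}$,
\[
 |m|^\epsilon-|n|^\epsilon
 =\sum_{j=1}^d(m_j-n_j)\Big(\frac{m_j}{|m|}h(u)+\frac{n_j}{|n|}h(-u)\Big)
 \big(|m|^{-\alpha}|n|^{-\beta}+|m|^{-\beta}|n|^{-\alpha}\big).
\]
\end{lem}

\begin{proof}
The singularity of $h$ at $0$ is removable. As $|u|\to\infty$, the function
$h$ and each of its derivatives are $O(e^{-(1+|\gamma|-|\epsilon|)|u|/2})$.
They decay exponentially by \eqref{eq:parameters}.

Both sides of the identity are homogeneous of degree $\epsilon$ in $(m,n)$,
so we may assume that $|m|=e^{u/2}$ and $|n|=e^{-u/2}$. The middle factor is
then
\[
 (m_j+n_j)\,\frac{\sinh(\epsilon u/2)}{2\sinh(u)\cosh(\gamma u/2)},
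\]
and the last factor is $2\cosh(\gamma u/2)$. Since
$\sum_j(m_j-n_j)(m_j+n_j)=2\sinh u$, the right-hand side equals
$2\sinh(\epsilon u/2)=|m|^\epsilon-|n|^\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mta}]
Suppose first that $x$ is a polynomial. Let $P_0$ be the projection onto
$\mathbb C1$, and put $Q=1-P_0$, $R_j=D_jW^{-1}$ and
\[
 X_j=W^{-\alpha}M_{D_jx}W^{-\beta}+W^{-\beta}M_{D_jx}W^{-\alpha}.
\]
The $R_j$ are contractions, and $\|X_j\|_{p,\infty}\lesssim\|D_jx\|_p$ by
Lemma~\ref{lem:sandwich}. By Fourier inversion,
$h(u)=\int_{\mathbb R}g(t)e^{\ri tu}\,dt$ with $g\in L_1(\mathbb R)$. We
have
\begin{equation}\label{eq:representation}
 QC_xQ=\int_{\mathbb R}g(t)\sum_{j=1}^d
 Q\big(R_jW^{\ri t}X_jW^{-\ri t}+W^{-\ri t}X_jW^{\ri t}R_j\big)Q\,dt .
\end{equation}
Indeed, the $(m,n)$ entry of $M_{D_jx}$ is
$(m_j-n_j)\sigma(m-n,n)\widehat x(m-n)$. So for $m,n\neq0$ the $(m,n)$
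entries of the two sides agree, by \eqref{eq:matrix} and
Lemma~\ref{lem:identity}. All other entries vanish. Since $W^{\ri t}$ is
unitary, Lemma~\ref{lem:average} gives
$\|QC_xQ\|_{p,\infty}\lesssim\|x\|_{\dot W^1_p}$.

The remainder is $C_x-QC_xQ=C_xP_0+P_0C_xQ$. Each of these two terms has
rank at most one. By \eqref{eq:matrix} and $\epsilon<1-\alpha$, the square
of the norm of each is
\[
 \sum_{k\neq0}|k|^{2\epsilon}|\widehat x(k)|^2
 \leq\sum_{j=1}^d\|W^{-\alpha}D_jx\|_2^2
 =\sum_{j=1}^d\big\|(W^{-\alpha}M_{D_jx}W^{-\beta})1\big\|_2^2
 \lesssim\|x\|_{\dot W^1_p}^2 ,
\]
where the last step is Lemma~\ref{lem:sandwich} again. This proves the
theorem for polynomials.

For general $x\in\dot W^1_p(\qt)$, the estimate just proved and
\eqref{eq:fejer} show that $(C_{x_L})$ is a Cauchy sequence in
$\Lc_{p,\infty}$. Its limit has the matrix \eqref{eq:matrix}, so it extends
$C_x$. Thus
\begin{equation}\label{eq:convergence}
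 C_{x_L}\longrightarrow C_x\quad\text{in }\Lc_{p,\infty},
\end{equation}
and the estimate passes to the limit.
\end{proof}

\section{Spectral asymptotics of band operators}\label{sec:weyl}

\subsection{The method of moments}

\begin{defi}
Let $r\geq0$. A \emph{band operator of order $-r$} is a finite sum
\[
 A=\sum_kM_{U^k}b_k(\nabla),\qquad
 b_k(n)=f_k(n)+o(|n|^{-r})\quad\text{as }|n|\to\infty,
\]
where each $f_k:\mathbb R^d\setminus\{0\}\to\mathbb C$ is continuous and
positively homogeneous of degree $-r$. Its \emph{symbol} is
$f(\xi)=\sum_kf_k(\xi)U^k$.
\end{defi}

The matrix of $A$ determines the $b_k$, and hence the symbol. If $r>0$, then
$A$ is compact. The diagonal entries are
\begin{equation}\label{eq:diagonal}
 \langle U^n,AU^n\rangle=b_0(n)=\tau(f(n))+o(|n|^{-r}).
\end{equation}

\begin{lem}\label{lem:algebra}
Let $A$ and $A'$ be band operators of orders $-r$ and $-r'$, with symbols
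$f$ and $f'$. Then $A^*$ and $AA'$ are band operators of orders $-r$ and
$-r-r'$, with symbols $f^*$ and $ff'$.
\end{lem}

\begin{proof}
The unitaries $(U^k)^*$ and $U^kU^l$ are scalar multiples of $U^{-k}$ and
$U^{k+l}$. By \eqref{eq:shift},
\begin{gather*}
 \big(M_{U^k}b(\nabla)\big)^*=M_{(U^k)^*}\,\overline b(\nabla-k),\\
 M_{U^k}b(\nabla)\,M_{U^l}b'(\nabla)=M_{U^kU^l}\,b(\nabla+l)\,b'(\nabla).
\end{gather*}
The shifts do not affect the leading terms, because continuity and
homogeneity give $f_k(n+l)=f_k(n)+o(|n|^{-r})$ for fixed $l$.
\end{proof}

We shall use the moment convergence theorem
\cite[Theorems~30.1 and~30.2]{Bil1995}: if all moments of a sequence of
probability measures on $\mathbb R$ converge to those of a compactly
supported probability measure $\nu$, then the sequence converges weakly to
$\nu$.

\begin{thm}\label{thm:weyl}
Let $A$ be a band operator of order $-r<0$ with symbol $f$, and put
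$p=\frac dr$. Then
\begin{equation}\label{eq:weyl}
 \lim_{\lambda\downarrow0}\lambda^pN(\lambda;A)
 =\frac1d\int_{\Sd}\tau\big(|f(s)|^p\big)\,ds .
\end{equation}
If $A=A^*$, then also
\begin{equation}\label{eq:weyl-signed}
 \lim_{\lambda\downarrow0}\lambda^pN_+(\lambda;A)
 =\frac1d\int_{\Sd}\tau\big(f(s)_+^p\big)\,ds .
\end{equation}
\end{thm}

\begin{proof}
Formula \eqref{eq:weyl} is \eqref{eq:weyl-signed} for the operator $A^*A$,
which has order $-2r$ and symbol $|f|^2$. So let $A=A^*$. Then $f=f^*$ by
Lemma~\ref{lem:algebra}.

For $\xi\neq0$ and $R>0$, let $n=\lfloor R\xi\rfloor$, the integer part
being taken in each coordinate. Let $\nu_{R,\xi}$ be the spectral measure of
$R^rA$ at the unit vector $U^n$, and let $\nu_\xi$ be the distribution of
the bounded selfadjoint element $f(\xi)$ with respect to $\tau$. Each $n$
corresponds to a cube of volume $R^{-d}$ in the variable $\xi$. Computing
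the trace of $\mathbf1_{(1,\infty)}(R^rA)$ in the Fourier basis therefore
gives
\begin{equation}\label{eq:count}
 R^{-d}N_+(R^{-r};A)=\int_{\mathbb R^d}\nu_{R,\xi}\big((1,\infty)\big)\,d\xi .
\end{equation}
We let $R\to\infty$ under the integral sign.

For $l\geq1$, the operator $A^l$ is a band operator of order $-lr$ with
symbol $f^l$. Since $n/R\to\xi$, formula \eqref{eq:diagonal} gives
\[
 \int t^l\,d\nu_{R,\xi}(t)=R^{lr}\langle U^n,A^lU^n\rangle
 \longrightarrow\tau\big(f(\xi)^l\big)=\int t^l\,d\nu_\xi(t).
\]
Hence $\nu_{R,\xi}\to\nu_\xi$ weakly, and the integrand in \eqref{eq:count}
tends to $\nu_\xi((1,\infty))$ whenever $\nu_\xi(\{1\})=0$. This holds for
almost every $\xi$. Indeed, for each $s\in\Sd$ the number
$\nu_{\rho s}(\{1\})=\nu_s(\{\rho^r\})$ vanishes for all but countably many
$\rho>0$.

To dominate the integrand, fix an even $l$ with $lr>d$. By Chebyshev's
inequality and \eqref{eq:diagonal},
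\[
 \nu_{R,\xi}\big((1,\infty)\big)\leq R^{lr}\langle U^n,A^lU^n\rangle
 \leq C\Big(\frac R{w(n)}\Big)^{lr}\leq C'|\xi|^{-lr},
\]
because $R|\xi|\leq|n|+\sqrt d\leq(1+\sqrt d)\,w(n)$. Here $C$ and $C'$ do
not depend on $R$ or $\xi$. So the integrand is at most
$\min\{1,C'|\xi|^{-lr}\}$, which is integrable. By dominated convergence,
\eqref{eq:count} tends to
\[
 \int_{\Sd}\int_0^\infty\nu_s\big((\rho^r,\infty)\big)\rho^{d-1}\,d\rho\,ds
 =\frac1d\int_{\Sd}\int t_+^{\,p}\,d\nu_s(t)\,ds .
\]
This is \eqref{eq:weyl-signed} with $\lambda=R^{-r}$.
\end{proof}

\subsection{Pseudodifferential operators}
This subsection is not used later. Let
$J_\theta=(1-\Delta)^{\frac12}$. Let $\Pi$ be the $C^*$-algebra generated by
the operators $M_y$, $y\in C(\qt)$, and $g(\nabla/|\nabla|)$, $g\in C(\Sd)$,
the latter being zero on constants. The principal symbol of \cite{MSZ2019}
is the $*$-homomorphism $\sym:\Pi\to C(\Sd;C(\qt))$ that sends these
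generators to $y$ and $g$. The next corollary recovers the Weyl laws of
\cite[Section~5]{Z2026}. Part~(ii), applied to $\pm A$, contains
\cite[Conjecture~7.1]{MP2023}.

\begin{cor}\label{cor:pdo}
Let $r>0$ and $p=\frac dr$. Formula \eqref{eq:weyl}, and for $A=A^*$ also
\eqref{eq:weyl-signed}, holds in each of the following cases.
\begin{enumerate}[{\rm(i)}]
\item $A=TJ_\theta^{-r}$ or $A=J_\theta^{-\frac r2}TJ_\theta^{-\frac r2}$,
where $T\in\Pi$ and $f=\sym(T)$.
\item $A$ is a classical pseudodifferential operator of order $-r$ with
principal symbol $f$.
\end{enumerate}
\end{cor}

\begin{proof}
It suffices to find band operators $A_L$ of order $-r$ that converge to $A$
in $\Lc_{p,\infty}$ and whose symbols converge to $f$ uniformly on $\Sd$.
Lemma~\ref{lem:limit} then gives \eqref{eq:weyl}. If $A=A^*$, the same
argument applied to $A_L-A_L^*\to0$ shows that $f=f^*$, and we obtain
\eqref{eq:weyl-signed} by using $\frac12(A_L+A_L^*)$.

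In case (i), approximate $T$ in norm by elements $T_L$ of the $*$-algebra
generated by the operators $M_{U^k}$ and $g(\nabla/|\nabla|)$. By
Lemma~\ref{lem:algebra}, $T_L$ is a band operator of order $0$ with symbol
$\sym(T_L)$. For $\kappa>0$, the operator $J_\theta^{-\kappa}$ is a band
operator with symbol $|\xi|^{-\kappa}$ and lies in
$\Lc_{\frac d\kappa,\infty}$. So we obtain $A_L$ by replacing $T$ with
$T_L$.

In case (ii), we have $AU^n=\rho(n)U^n$, where $\rho$ is the full symbol
\cite{HLP2019}. For every multi-index $\iota$, it satisfies
$\|D^\iota\rho(n)\|_\infty=O(w(n)^{-r})$. Moreover,
$\|\rho(n)-f(n)\|_\infty=O(|n|^{-r-1})$. Let $b_k(n)$ be the $k$th Fourier
coefficient of $\rho(n)$. Then $|b_k(n)|\leq Cw(k)^{-d-1}w(n)^{-r}$, so the
band operators $A_L=\sum_{|k|\leq L}M_{U^k}b_k(\nabla)$ satisfy
$\|(A-A_L)W^r\|\to0$. Since $W^{-r}\in\Lc_{p,\infty}$, they converge to $A$
in $\Lc_{p,\infty}$. Their symbols are the partial Fourier sums of $f$,
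which converge uniformly on $\Sd$ because $f$ is smooth.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Let $p=\frac d{1-\epsilon}$. If $x$ is a polynomial, then \eqref{eq:band}
and \eqref{eq:taylor} say that $C_x$ is a band operator of order
$\epsilon-1$ with symbol $\epsilon|\xi|^{\epsilon-2}\sum_j\xi_jD_jx$. By
Theorem~\ref{thm:weyl},
\begin{equation}\label{eq:polynomial}
 \lim_{\lambda\downarrow0}\lambda^pN(\lambda;C_x)
 =\frac{|\epsilon|^p}d\,[x]_p^p\qquad\text{for every polynomial }x.
\end{equation}
Next, for $p\geq1$ and $x\in\dot W^1_p(\qt)$ we have
\begin{equation}\label{eq:equivalence}
 \|x\|_{\dot W^1_p}\lesssim[x]_p\lesssim\|x\|_{\dot W^1_p}.
\end{equation}
The second bound is the triangle inequality. The first follows from
H\"older's inequality and the identity
$D_jx=\frac d{|\Sd|}\int_{\Sd}s_j\big(\sum_ks_kD_kx\big)\,ds$.

\subsection{Proof of Theorem \ref{mtb}}
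By \eqref{eq:convergence}, $C_{x_L}\to C_x$ in $\Lc_{p,\infty}$. By
\eqref{eq:fejer} and \eqref{eq:equivalence}, $[x_L]_p\to[x]_p$.
Lemma~\ref{lem:limit} therefore extends \eqref{eq:polynomial} to $x$, and
this is the asserted limit. The equivalence of the norms is
\eqref{eq:equivalence}.\qed

\subsection{Proof of Theorem \ref{mtc}}
Here $1<p<\infty$. Conjugation by the unitary $T_t$ multiplies the $(m,n)$
entry of a matrix by $e^{\ri t\cdot(m-n)}$. Hence \eqref{eq:matrix} gives
\[
 C_{x_L}=\int_{\mathbb T^d}F_L(t)\,T_tC_xT_t^*\,dt .
\]
By \eqref{eq:polynomial} and Lemma~\ref{lem:average},
\[
 |\epsilon|\,d^{-\frac1p}[x_L]_p\leq\|C_{x_L}\|_{p,\infty}
 \leq\frac p{p-1}\|C_x\|_{p,\infty}.
\]
By \eqref{eq:equivalence}, it follows that
$\|D_jx_L\|_p\lesssim\|C_x\|_{p,\infty}$ for all $j$ and $L$. Since
$L_p(\qt)$ is reflexive, a subsequence of $(D_jx_L)_L$ converges weakly to
some $y_j\in L_p(\qt)$ obeying the same bound. The Fourier coefficients of
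$y_j$ are $\lim_L\widehat{F_L}(k)k_j\widehat x(k)=k_j\widehat x(k)$, so
$y_j=D_jx$. Thus $x\in\dot W^1_p(\qt)$ and
$\|x\|_{\dot W^1_p}\lesssim\|C_x\|_{p,\infty}$.\qed

\end{document}
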